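\documentclass[11pt,letterpaper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{A Counterexample to the Low-Degree Conjecture\\ Without Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holmgren and Wein~\cite{HW} disproved the real-valued case of Hopkins's low-degree conjecture. They constructed a permutation-invariant, $\Omega(n)$-wise independent distribution on $[0,1]^n$ that can be told apart from the uniform distribution in polynomial time, even after a constant fraction of its coordinates are resampled. We give a short proof of this theorem that involves no decoding. The test writes the leading digits of the $n$ numbers as the rows of a matrix over a finite field, and checks whether the rows are linearly dependent. The argument also gives the optimal constants: it allows $\alpha n$-wise independence and noise rate $\delta$ whenever $\alpha+\delta<1$, and no such example exists when $\alpha+\delta>1$.
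\end{abstract}

\section{Introduction}

Many statistical problems appear to be computationally hard in regimes where they are solvable in principle. A popular way to locate these regimes is to determine when low-degree polynomials of the data fail to separate a ``planted'' distribution $\mu$ from a ``null'' distribution $\nu$ (see~\cite{Hop,KWB}). Hopkins~\cite{Hop} conjectured that this failure extends to all polynomial-time tests, provided that $\nu$ is a product distribution, $\mu$ is symmetric, and a small fraction of the planted coordinates are resampled from $\nu$.

Holmgren and Wein~\cite{HW} showed that the conjecture is false for real-valued data. In their example each real number carries one symbol of a Reed--Solomon codeword, along with a random label giving the position of that symbol. The test uses the labels to reassemble the word and then decodes it. The analysis draws on the dual distance of Reed--Solomon codes, a decoder for errors and erasures, a second-moment bound on the number of labels that occur exactly once, a count of the errors and erasures that noise can cause, and a volume estimate showing that a random word is far from the code.

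Later counterexamples have addressed other forms of the conjecture. For Boolean matrices and tensors, Buhai, Hsieh, Jain and Kothari~\cite{BHJK} used list decoding to refute the quasi-polynomial-time form. Mao~\cite{Mao} refuted the polynomial-time form for graphs, with polylogarithmic independence, using theorems on the bias and the random puncturings of Reed--Muller codes. Jia and Vijayaraghavan~\cite{JV} gave an example based on subspace recovery, whose null distribution is not a product. In the other direction, for permutation-invariant Boolean vectors, a vanishing low-degree advantage does imply statistical indistinguishability after noise~\cite{HKKLMT,CGGMW}. For the theorem of Holmgren and Wein itself, with its linear independence parameter, the only earlier proof we know of is the original one.

In this work we prove that theorem by a simpler argument (Theorem~\ref{thm:main}). We regard the leading digits of a real number as a vector over a finite field, and we plant $n$ vectors such that
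\begin{center}
\emph{any $D$ of them are independent and uniform, but any $D+1$ of them are linearly dependent.}
\end{center}
A linear dependence can be detected without knowing the order of the vectors or which of them were corrupted. So there are no labels, hence no collisions or erasures, and there is nothing to decode. The proof uses only polynomial interpolation, a union bound, and a tail bound for the binomial distribution. The test reads polynomially many bits of each number, as the model of~\cite{HW} permits. Since the particular test in~\cite{HW} needs only $O(\log n)$ bits, we also give a short variant with that extra property (Theorem~\ref{thm:precision}).

The ingredients have appeared before. Random polynomials are the classical source of $D$-wise independence~\cite{Jof}. Our matrix is a shuffled \emph{interleaved} Reed--Solomon codeword, and the observation that heavy interleaving lets Gaussian elimination cope with errors is due to Metzner and Kapturowski~\cite{MK}. The closest argument is Mao's~\cite{Mao}. He also symmetrizes by a random permutation, and he also tests for a linear dependence that is preserved by the vectors the noise leaves untouched. Most of his work goes into making this succeed when individual bits are resampled. Our contribution is to observe that when whole real numbers are resampled, a rank test on the raw digits suffices and reaches the optimal amount of independence. Shuffled noisy Reed--Solomon codewords have also been shown to be distinguishable from random in a cryptographic setting~\cite[Theorem~4.5]{CGGMW}.

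\subsection*{Notation}

All limits are taken as $n\to\infty$. We write $[n]=\{1,\ldots,n\}$, and $\FF_q$ is the field with $q$ elements. A \emph{random polynomial of degree less than $D$} over $\FF_q$ is one whose $D$ coefficients are independent and uniform. A test \emph{accepts} when it outputs $1$, meaning ``planted''.

\section{The Low-Degree Conjecture}

We need only the case of the conjecture in which the observation is a vector (the case $k=1$ in~\cite{Hop,HW}). Let $\nu$ be a product distribution on $\RR^n$ and let $\mu$ be any distribution on $\RR^n$. We call $\mu$ \emph{$S_n$-invariant} if it is unchanged by every permutation of the coordinates.

\begin{conjecture}[{special case of \cite[Conjecture~2.2.4]{Hop}}]\label{conj}
If $\mu$ is $S_n$-invariant and $(\log n)^{1+\Omega(1)}$-wise independent with respect to $\nu$, then for each constant $\delta>0$ it is impossible to distinguish $T_\delta\mu$ from $\nu$ in polynomial time with success probability $1-o(1)$.
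\end{conjecture}

\noindent Hopkins assumes only an approximate form of independence, so a counterexample to this statement is also a counterexample to his. The two remaining terms have the following meanings.

\begin{definition}
We say that $\mu$ is \emph{$D$-wise independent with respect to $\nu$} if every set of at most $D$ coordinates has the same joint law under $\mu$ as under $\nu$.
\end{definition}

\begin{definition}
For $\delta\in[0,1]$, a sample from $T_\delta\mu$ is obtained from $x\sim\mu$ by replacing each coordinate, independently with probability $\delta$, by a fresh draw from the corresponding marginal of $\nu$. The other coordinates are said to \emph{survive}.
\end{definition}

\noindent We use the same model of computation as~\cite{HW}: a polynomial-time test may read polynomially many bits of the binary expansion of each coordinate.

\section{Main Results}

The main theorem of~\cite{HW} asserts that, for some constants $\alpha,\delta>0$ and infinitely many $n$, there are a distribution and a test as below, with error probabilities $o(1)$. We prove it in the following sharper form.

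\begin{theorem}\label{thm:main}
Fix $\alpha,\delta>0$ with $\alpha+\delta<1$, and let $\nu=\mathrm{Unif}([0,1]^n)$. For every $n\ge 1/\alpha$ there is an $S_n$-invariant distribution $\mu$ on $\RR^n$ that is $\lfloor\alpha n\rfloor$-wise independent with respect to $\nu$, such that a deterministic polynomial-time test $t$ satisfies
\[
\PP_{z\sim\nu}\bigl(t(z)=1\bigr)\le n^{-n}
\qquad\text{and}\qquad
\PP_{z\sim T_\delta\mu}\bigl(t(z)=0\bigr)\le e^{-2(1-\alpha-\delta)^2n}.
\]
Moreover, with probability one over $x\sim\mu$, the test accepts every $z$ that agrees with $x$ in more than $\alpha n$ coordinates.
\end{theorem}

\noindent In particular, Conjecture~\ref{conj} is false. The last assertion shows that the example, like that of~\cite{HW}, withstands an adversary who changes any $\delta n$ coordinates.

\begin{remark}
The threshold $\alpha+\delta=1$ is optimal, even without symmetry and for inefficient tests. Let $\mu$ be any $\lfloor\alpha n\rfloor$-wise independent distribution. Conditioned on any set of surviving coordinates of size at most $\alpha n$, a sample from $T_\delta\mu$ has law exactly $\nu$. The total variation distance between $T_\delta\mu$ and $\nu$ is therefore at most the probability that more than $\alpha n$ coordinates survive, which is $o(1)$ when $\alpha+\delta>1$.
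\end{remark}

The test in Theorem~\ref{thm:main} reads $O(n\log n)$ bits of each coordinate. Our second result shows that decoding can also be avoided at logarithmic precision. It is not needed for the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precision}
Fix a rational $\alpha>0$ and $\delta>0$ with $\alpha+2\delta<1$, and let $\nu=\mathrm{Unif}([0,1]^n)$. For every $n\ge1/\alpha$ there is an $S_n$-invariant distribution $\mu$ on $\RR^n$ that is $\lfloor\alpha n\rfloor$-wise independent with respect to $\nu$, such that a deterministic polynomial-time test reading $O(\log n)$ bits of each coordinate distinguishes $T_\delta\mu$ from $\nu$ with error probability $O(1/n)$. The same holds if $T_\delta$ is replaced by an adversary who changes at most $\delta n$ coordinates.
\end{theorem}

Holmgren and Wein also proved a separate result, that the symmetry hypothesis cannot be removed for Boolean data. We do not revisit that result here.

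Section~\ref{sec:prelim} explains how we pass between real numbers and matrices, and records two facts about polynomials. The theorems are proved in Section~\ref{sec:proofs}.

\section{Finite Field Preliminaries}
\label{sec:prelim}

Let $q=2^m$ be at most polynomial in $n$, and let $F=\FF_q$. We represent $F$ by $m$-bit strings, using an irreducible polynomial of degree $m$ over $\FF_2$, which exhaustive search finds in polynomial time. This identifies $F$ with the set of base-$q$ digits. A uniform number in $[0,1]$ is the same thing as a sequence of independent uniform digits. (Numbers with two expansions have probability zero. A test may use either expansion, and it ignores integer parts.)

\begin{definition}
For $z\in\RR^n$, let $M_\ell(z)\in F^{n\times\ell}$ be the matrix whose $i$th row lists the first $\ell$ base-$q$ digits of $z_i$. Conversely, the \emph{extension} of a random matrix $X\in F^{n\times\ell}$ is the random vector $x\in[0,1]^n$ with $M_\ell(x)=X$ whose remaining digits are all fresh, independent and uniform.
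\end{definition}

\noindent Thus $\nu$ is the law of the extension of a uniform matrix. If the law of $X$ is invariant under row permutations, then its extension is $S_n$-invariant. If any $D$ rows of $X$ are independent and uniform, then its extension is $D$-wise independent with respect to $\nu$.

\begin{proposition}\label{prop:poly}
Let $1\le D\le q$.
\begin{itemize}
\item[(a)] The values of a random polynomial of degree less than $D$ at any $D$ distinct points of $F$ are independent and uniform.
\item[(b)] If $f_1,\ldots,f_\ell$ are polynomials of degree less than $D$, then the vectors $(f_1(a),\ldots,f_\ell(a))$, for $a\in F$, span a space of dimension at most $D$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) A nonzero polynomial of degree less than $D$ has fewer than $D$ roots. So the linear map $F^D\to F^D$ from coefficients to values is injective, and hence bijective.

(b) The vector equals $c_0+ac_1+\cdots+a^{D-1}c_{D-1}$, where $c_r\in F^\ell$ lists the degree-$r$ coefficients of $f_1,\ldots,f_\ell$.
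\end{proof}

\section{Proofs}
\label{sec:proofs}

In both proofs $D=\lfloor\alpha n\rfloor$, so that $1\le D<n$. The number $K$ of coordinates that survive $T_\delta$ has law $\mathrm{Bin}(n,1-\delta)$, and Hoeffding's inequality~\cite{Hoe} states that
\begin{equation}\label{eq:tail}
\PP\bigl(K\le(1-\delta-\varepsilon)n\bigr)\le e^{-2\varepsilon^2n}\qquad\text{for all }\varepsilon>0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Each digit position gets its own random polynomial, and each coordinate gets its own evaluation point. The test never needs to learn these points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the least power of two with $q\ge n$. Choose a uniformly random tuple $(a_1,\ldots,a_n)$ of distinct elements of $F$. Independently, choose independent random polynomials $f_1,\ldots,f_{2n}$ of degree less than $D$. Let $\mu$ be the law of the extension $x$ of the $n\times 2n$ matrix
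\[
X_{ij}=f_j(a_i).
\]
The test accepts $z$ if and only if the rows of $M_{2n}(z)$ are linearly dependent over $F$. Gaussian elimination decides this in polynomial time.

\emph{Symmetry.} Permuting the rows of $X$ amounts to permuting $(a_1,\ldots,a_n)$, which does not change its law.

\emph{Independence.} Condition on $(a_1,\ldots,a_n)$. The columns of $X$ are then independent, and any $D$ entries of a column are independent and uniform by Proposition~\ref{prop:poly}(a). So any $D$ rows of $X$ are independent and uniform.

\emph{The planted case.} By Proposition~\ref{prop:poly}(b), any $D+1$ rows of $X$ are linearly dependent. If $z$ agrees with $x$ in more than $\alpha n$ coordinates, then $M_{2n}(z)$ shares at least $D+1$ rows with $X$, and the test accepts. Under $T_\delta\mu$ it can therefore reject only if $K\le\alpha n$, and we apply~\eqref{eq:tail} with $\varepsilon=1-\alpha-\delta$.

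\emph{The null case.} Under $\nu$ the matrix $M=M_{2n}(z)$ is uniform, so each nonzero $\lambda\in F^n$ satisfies $\lambda^\top M=0$ with probability $q^{-2n}$. By a union bound, the test accepts with probability at most $q^n\cdot q^{-2n}\le n^{-n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precision}}

To save bits, we store only a pair $(a,f(a))$ in each coordinate, as Holmgren and Wein do, and we let the test expand this pair into a long row of monomials. The resulting matrix is the one that underlies the Welch--Berlekamp decoder~\cite{WB}, but we need only its determinant. Repeated evaluation points are made rare by enlarging the field. We use the Schwartz--Zippel lemma~\cite{Sch,Zip}: a nonzero polynomial over $\FF_q$ of total degree at most $d$ vanishes at a uniformly random point with probability at most $d/q$.

\begin{proof}[Proof of Theorem~\ref{thm:precision}]
Let $q$ be the least power of two with $q\ge n^3$, and draw $a_1,\ldots,a_n\in F$ independently and uniformly. If they are all distinct, set $y_i=f(a_i)$ for an independent random polynomial $f$ of degree less than $D$. Otherwise draw $y_1,\ldots,y_n\in F$ independently and uniformly. Let $\mu$ be the law of the extension of the $n\times2$ matrix with rows $(a_i,y_i)$. This construction is symmetric in the rows. Given any value of $(a_1,\ldots,a_n)$, any $D$ of the $y_i$ are independent and uniform (by Proposition~\ref{prop:poly}(a) in the distinct case). Hence any $D$ rows are independent and uniform.

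Put $h=\lfloor(n+D)/2\rfloor$, so that $1\le h<n$, and define
\[
\phi(a,y)=\bigl(1,a,\ldots,a^{h-1},\;y,ya,\ldots,ya^{n-h-1}\bigr)\in F^n.
\]
The test applies $\phi$ to each row of $M_2(z)$, and accepts if and only if the resulting $n\times n$ matrix has determinant zero.

\emph{The planted case.} The $a_i$ are distinct except with probability at most $\binom n2/q\le1/n$. In that event every unchanged coordinate contributes the row $\phi(a_i,f(a_i))$. The entries of $\phi(a,f(a))$ are polynomials in $a$ of degree less than $h$, because $(D-1)+(n-h-1)\le h-1$. By Proposition~\ref{prop:poly}(b), the determinant vanishes whenever more than $h$ coordinates are unchanged. Now $h\le(1+\alpha)n/2$ and $(1+\alpha)/2<1-\delta$. So this condition always holds against the adversary, and by~\eqref{eq:tail} it holds with probability $1-e^{-\Omega(n)}$ under $T_\delta$.

\emph{The null case.} The determinant is a polynomial of total degree at most $n^2$ in the $2n$ entries $a_i,y_i$ of $M_2(z)$. It is not the zero polynomial, since substituting $y_i=a_i^h$ turns it into the Vandermonde determinant $\prod_{i<j}(a_j-a_i)$. Under $\nu$ the entries are independent and uniform, so the test accepts with probability at most $n^2/q\le1/n$.
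\end{proof}

\end{document}
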